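\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[a4paper,textwidth=16cm,textheight=23cm,centering]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Deltaq}{\Delta^{q-1}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\rk}{rk}

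\title[A Short Proof of the Sharp Embedding Theorem]
{A Short Proof of the Sharp Embedding Theorem for Topological Dynamical
Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,T)$ be a topological dynamical system whose dynamical dimension,
in the sense of Meyerovitch, is less than $n/2$. Shi proved that the maps
$f\in C(X,[0,1]^n)$ whose orbit maps embed $X$ into $([0,1]^n)^{\bbZ}$
then form a dense $G_\delta$ set. We give a short, self-contained proof of
this theorem. The required perturbation is an explicit polynomial in one
transcendental parameter, and we show that it separates points by
comparing degrees of rational functions. No determinants, matching
theorems or generic families of matrices are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By the Menger--N\"obeling theorem, a generic continuous map from a compact
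metrizable space $X$ to $[0,1]^n$ is an embedding as soon as $\dim X<n/2$
\cite[Chapter~V]{HW}. In the dynamical version of this problem, $X$
carries a homeomorphism $T$, the cube is replaced by the shift on
$([0,1]^n)^{\bbZ}$, and one looks for $f\in C(X,[0,1]^n)$ whose orbit map
\[
   I_f(x)=\bigl(f(T^kx)\bigr)_{k\in\bbZ}
\]
is injective.

For a long time this problem was studied through mean dimension
\cite{Gromov,LW}. Lindenstrauss \cite{Lindenstrauss} obtained embeddings
for extensions of infinite minimal systems with $\mdim(X,T)<n/36$. The
constant was raised to $1/2$ by Gutman and Tsukamoto \cite{GT} for minimal
systems, and by Gutman, Qiao and Tsukamoto \cite{GQT} under the marker
property. Lindenstrauss and Tsukamoto \cite{LT} had shown that no larger
constant is possible, and had conjectured that only periodic points create
further obstructions. Dranishnikov and Levin \cite{DL} disproved this
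conjecture.

Meyerovitch \cite{Meyerovitch} then defined the dynamical dimension
$\dim(X,T)$, which accounts for all of these obstructions. He showed that
the bound $\dim(X,T)<n/2$ gives an embedding in a measure-theoretic sense,
and a topological embedding when the system is distal. Shi
\cite[Theorem~1.1]{Shi} settled the general case.

\begin{theorem}[Shi]\label{thm:main}
Suppose that $n$ is a positive integer and that $(X,T)$ is a topological
dynamical system with $\dim(X,T)<n/2$. Then
\[
   \bigl\{f\in C(X,[0,1]^n):I_f\text{ is a topological embedding}\bigr\}
\]
is a dense $G_\delta$ subset of $C(X,[0,1]^n)$.
\end{theorem}

To our knowledge, Shi's proof is the only one so far. The later theorem of
Gutman and Liu \cite{GL} treats amenable groups, but it assumes freeness,
the uniform Rokhlin property and comparison. In this paper we give a much
shorter proof of Theorem~\ref{thm:main}. Beyond linear algebra, it uses
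only partitions of unity, the Baire category theorem and basic facts about
weak-$*$ convergence of measures.

\subsection{Idea of the proof}

We keep the outline of \cite{Shi}. A partition of unity for a fine cover
gives a map $\phi$ from $X$ to a simplex in $\bbR^q$. On average along
orbits, $\phi(x)$ lies in a face of dimension less than $n/2$. One
approximates a given map by a finite convolution
\[
   f(x)=\sum_{r=0}^{N-1}M_r\phi(T^rx).
\]
If $I_f(x)=I_f(y)$, then the sequence $w_j=\phi(T^jx)-\phi(T^jy)$
satisfies $n$ linear equations per unit of time. The task is to deduce
that $w=0$.

Our argument for this step rests on two observations. First, the size of
$w_j$ is conveniently measured by the dimension of the $\bbQ$-span of its
coordinates in $\bbR/\bbQ$. This \emph{rational rank} is subadditive, and
it is at most $d$ on a $d$-dimensional face. So its average along $w$ is
less than $n$, however the faces meet.

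Second, let the coefficients be polynomials in a small transcendental
number $t$. A positive power of $t$ is small as a real number, yet it
dominates every rational constant in degree. We can therefore prescribe
the degrees of all coefficients by an arbitrarily small perturbation.
After a linear projection, the entries of $w$ lie in $\bbQ(t)$, and every
nontrivial equation has two terms of top degree. From these we select one
entry of $w$ for each equation. No entry is selected twice, and the
entries selected from one $w_j$ are linearly independent modulo $\bbQ$.
Thus each nontrivial equation uses up one unit of rational rank, which is
more than is available.

This is Proposition~\ref{prop:kernel}. It replaces the window selection
and the use of Hall's theorem in \cite[Lemma~4.5]{Shi}, the signed
differences, affine configurations and superregular families of
\cite[Section~5]{Shi}, and the case analysis in \cite[Section~6]{Shi}.

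Several ingredients come from earlier work. Section~\ref{sec:tools} is a
condensed form of \cite[Section~3]{Shi}. Our quadratic exponents and the
exchange inequality they satisfy are adapted from
\cite[Lemma~4.2 and Proposition~4.4]{Shi}, where they show that certain
determinants are nonzero polynomials. We use them through the familiar
monotonicity of row extrema in Monge arrays; see \cite{BKR}. Block
Toeplitz matrices made of powers of a single element occur in coding
theory \cite{ANP}. That the top degree in a vanishing sum occurs twice is
the principle behind Newton polygons; for linear recurrences, see
\cite{Grigoriev}.

\subsection{Organization of the paper}

Section~\ref{sec:preliminaries} contains the definitions, and
Section~\ref{sec:tools} the two standard reductions. The new argument is
in Section~\ref{sec:rank}, and Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:proof}. Section~\ref{sec:applications}, which the proof
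does not use, recalls the main consequences and discusses sharpness.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Basic notation}

A topological dynamical system $(X,T)$ consists of a nonempty compact
metrizable space $X$ and a homeomorphism $T$ of $X$. We fix a compatible
metric $d_X$. We give $\bbR^n$ the maximum norm and $C(X,[0,1]^n)$ the
resulting uniform metric, which is complete. The support of a function is
the closure of the set where it is nonzero. We write $\Deltaq$ for the
simplex of probability vectors in $\bbR^q$.

\subsection{Meyerovitch's dynamical dimension}

Let $\Cov(X)$ be the set of finite open covers of $X$, and let
$\Prob(X,T)$ be the set of $T$-invariant Borel probability measures. The
notation $\cV\succeq\cU$ means that each member of $\cV$ lies in a member
of $\cU$. With $\ord(\cV,x)=\#\{V\in\cV:x\in V\}-1$, the dynamical
dimension \cite[equation~(2)]{Meyerovitch} is
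\[
   \dim(X,T)=\sup_{\cU\in\Cov(X)}\
   \inf_{\substack{\cV\in\Cov(X)\\ \cV\succeq\cU}}\
   \sup_{\mu\in\Prob(X,T)}\int_X\ord(\cV,x)\,d\mu(x).
\]

\section{Technical tools}\label{sec:tools}

\subsection{Baire reduction}

For $\delta>0$, let $\cG_\delta$ be the set of $f\in C(X,[0,1]^n)$ such
that $I_f(x)=I_f(y)$ implies $d_X(x,y)<\delta$.

\begin{lemma}\label{lem:baire}
If $\cG_\delta$ is dense for every $\delta>0$, then the maps $f$ for which
$I_f$ is a topological embedding form a dense $G_\delta$ subset of
$C(X,[0,1]^n)$.
\end{lemma}

\begin{proof}
Let $f_m\notin\cG_\delta$ converge uniformly to $f$. Choose $x_m,y_m$ with
$d_X(x_m,y_m)\geq\delta$ and $I_{f_m}(x_m)=I_{f_m}(y_m)$. Any
subsequential limit $(x,y)$ of these pairs satisfies $d_X(x,y)\geq\delta$
and $I_f(x)=I_f(y)$. Hence $\cG_\delta$ is open. By Baire's theorem,
$\bigcap_{m\geq1}\cG_{1/m}$ is a dense $G_\delta$ set. It consists exactly
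of the maps $f$ with $I_f$ injective, and such an $I_f$ is an embedding
because $X$ is compact.
\end{proof}

\subsection{Simplex coding}

\begin{lemma}\label{lem:coding}
Let $\rho>\dim(X,T)$ and $\cU\in\Cov(X)$. There are a cover
$\{V_1,\ldots,V_q\}\succeq\cU$ by nonempty open sets, a continuous map
$\phi\colon X\to\Deltaq$ with $\supp\phi_i\subset V_i$, and an integer
$N\geq1$ such that the function $\kappa(x):=\#\{i:x\in\supp\phi_i\}-1$
satisfies
\begin{equation}\label{eq:orbit-sum}
   \sum_{r=0}^{N-1}\kappa(T^rx)<\rho N\qquad(x\in X).
\end{equation}
\end{lemma}

\begin{proof}
The definition of $\dim(X,T)$ gives an open cover
$\cV=\{V_1,\ldots,V_q\}\succeq\cU$, with distinct nonempty members, such
that $\int\ord(\cV,x)\,d\mu(x)<\rho$ for every $\mu\in\Prob(X,T)$. Let
$\phi$ be a partition of unity with $\supp\phi_i\subset V_i$. Then
$\kappa\leq\ord(\cV,\cdot)$.

Suppose that \eqref{eq:orbit-sum} fails for every $N$, say at the point
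$x_N$. Let $\mu_N$ be the average of the Dirac measures at
$x_N,\ldots,T^{N-1}x_N$, so that $\int\kappa\,d\mu_N\geq\rho$. A
subsequence of $(\mu_N)$ converges weak-$*$ to a probability measure
$\mu$. This measure is invariant, since $T_*\mu_N-\mu_N$ has total
variation at most $2/N$. Along the subsequence,
$\mu(F)\geq\limsup\mu_N(F)$ for every closed set $F$
\cite[Theorem~2.1]{Billingsley}. Summing over the sets $F=\supp\phi_i$
gives $\int\kappa\,d\mu\geq\rho$, contrary to the choice of $\cV$.
\end{proof}

\section{Rational rank and leading terms}\label{sec:rank}

\subsection{Rank and degree}

\begin{definition}
The \emph{rational rank} of a vector $v\in\bbR^q$ is
\[
   \rk v:=\dim_{\bbQ}\operatorname{span}_{\bbQ}\{1,v_1,\ldots,v_q\}-1.
\]
\end{definition}

Equivalently, $\rk v$ is the dimension of the subspace spanned by the
coordinates of $v$ in the $\bbQ$-vector space $\bbR/\bbQ$. Hence $\rk0=0$
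and
\begin{equation}\label{eq:subadditive}
   \rk(v-v')\leq\rk v+\rk v'.
\end{equation}
The positive coordinates of a probability vector add up to zero in
$\bbR/\bbQ$, so
\begin{equation}\label{eq:face}
   \rk p\leq\#\{i:p_i>0\}-1\qquad(p\in\Deltaq).
\end{equation}

Let $t\in\bbR$ be transcendental. On the field $\bbQ(t)\subset\bbR$, put
$\deg\bigl(P(t)/Q(t)\bigr)=\deg P-\deg Q$ for nonzero rational polynomials
$P,Q$, and put $\deg0=-\infty$. Then $\deg(uv)=\deg u+\deg v$ and
$\deg(u+v)\leq\max\{\deg u,\deg v\}$. Consequently, if a finite sum in
$\bbQ(t)$ vanishes and has a nonzero term, then at least two of its terms
have maximal degree. In particular, nonzero elements of pairwise distinct
degrees are linearly independent over $\bbQ$.

\subsection{Convolution equations have no solutions of small rank}

\begin{proposition}\label{prop:kernel}
Let $n,q,N,L$ be positive integers, and let $t\in\bbR$ be transcendental.
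Let $M_0,\ldots,M_{N-1}$ be $n\times q$ matrices over $\bbQ(t)$ with
\begin{equation}\label{eq:degrees}
   \deg(M_r)_{c,i}=L-(nqr+ni+qc)^2
\end{equation}
for $0\leq r<N$, $1\leq c\leq n$ and $1\leq i\leq q$. Suppose that
$w\in(\bbR^q)^{\bbZ}$ satisfies
\begin{equation}\label{eq:hypotheses}
   \sum_{r=0}^{N-1}M_rw_{k+r}=0
   \qquad\text{and}\qquad
   \sum_{r=0}^{N-1}\rk w_{k+r}<nN
\end{equation}
for every $k\in\bbZ$. Then $w=0$.
\end{proposition}

\begin{proof}
Assume that some entry $u$ of $w$ is nonzero.

\medskip
\noindent\textbf{Step 1: Reduction to $\bbQ(t)$.}
Choose a $\bbQ(t)$-linear map $\lambda\colon\bbR\to\bbQ(t)$ with
$\lambda(1)=1$ and $\lambda(u)\neq0$. (If $u\in\bbQ(t)$, the second
condition follows from the first. Otherwise $1$ and $u$ are linearly
independent over $\bbQ(t)$, and we may send both to $1$.) Applying
$\lambda$ to every entry of $w$ preserves the linear equations in
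\eqref{eq:hypotheses}. It increases no rational rank, because $\lambda$ is
$\bbQ$-linear and fixes $1$. We may therefore assume that $w\neq0$ has all
its entries in $\bbQ(t)$.

\medskip
\noindent\textbf{Step 2: Leading terms.}
Label the entry $w_{j,i}$, and the $c$-th coordinate of the $k$-th
equation in \eqref{eq:hypotheses}, by the integers
\[
   \xi=n(qj+i)\qquad\text{and}\qquad\eta=q(nk-c),
\]
respectively. We call $j$ the \emph{time} of $\xi$ and $k$ the time of
$\eta$. Each of the two labelings is injective, and a later time gives a
larger label. Put $D(\xi)=\deg w_{j,i}$.

Say that the entry $\xi$ \emph{occurs} in the equation $\eta$ if
$k\leq j<k+N$. In that case $\xi-\eta=nq(j-k)+ni+qc>0$, and by
\eqref{eq:degrees} the corresponding term $(M_{j-k})_{c,i}w_{j,i}$ has
degree
\begin{equation}\label{eq:term}
   L+D(\xi)-(\xi-\eta)^2.
\end{equation}
Say that $\xi$ \emph{leads} $\eta$ if, moreover, this term is nonzero and
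has maximal degree among the terms of $\eta$. We claim the following.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item If $\xi<\xi'$ both occur in $\eta$ and $\xi'$ leads $\eta$, then
$D(\xi)<D(\xi')$.
\item If $\xi$ leads $\eta$, $\xi'$ leads $\eta'$, and $\eta<\eta'$, then
$\xi\leq\xi'$.
\end{enumerate}
Claim (a) follows from \eqref{eq:term}, since $0<\xi-\eta<\xi'-\eta$. For
(b), suppose that $\xi'<\xi$. The times $j,j',k,k'$ of
$\xi,\xi',\eta,\eta'$ then satisfy
\[
   k\leq k'\leq j'\leq j<k+N\leq k'+N,
\]
so both entries occur in both equations. Therefore
\begin{align*}
   D(\xi)-(\xi-\eta)^2&\geq D(\xi')-(\xi'-\eta)^2,\\
   D(\xi')-(\xi'-\eta')^2&\geq D(\xi)-(\xi-\eta')^2.
\end{align*}
Both $D(\xi)$ and $D(\xi')$ are finite, and adding gives
$2(\xi-\xi')(\eta-\eta')\geq0$. This is false, so (b) holds.

\medskip
\noindent\textbf{Step 3: One unit of rank for each equation.}
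Let
\[
   K:=\{k\in\bbZ:(w_k,\ldots,w_{k+N-1})\neq0\},
   \qquad K_m:=K\cap[-m,m]\quad(m\geq0).
\]
All coefficients $(M_r)_{c,i}$ are nonzero, so an equation $\eta$ whose
time lies in $K$ has a nonzero term. Since its terms sum to zero, we can
choose two entries $\alpha(\eta)<\beta(\eta)$ that lead it. Select one of
them by the rule
\[
   \pi(\eta):=
   \begin{cases}
      \alpha(\eta),&\text{if }D(\alpha(\eta))<0,\\
      \beta(\eta),&\text{otherwise}.
   \end{cases}
\]
By (a), $D(\alpha(\eta))<D(\beta(\eta))$. Thus $D(\pi(\eta))$ is negative
in the first case and positive in the second.

The map $\pi$ is injective. Indeed, for $\eta<\eta'$, claim (b) gives
\[
   \alpha(\eta)<\beta(\eta)\leq\alpha(\eta')<\beta(\eta').
\]
So $\pi(\eta)=\pi(\eta')$ would force $\pi(\eta)=\beta(\eta)$ and
$\pi(\eta')=\alpha(\eta')$, and the degree of this entry would be both
positive and negative.

Now fix a time $j$. If $\xi<\xi'$ are selected entries of time $j$, then
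$\xi'$ leads some equation, and $\xi$ occurs in that equation too. Hence
$D(\xi)<D(\xi')$ by (a). The selected entries of $w_j$, together with the
number $1$, are thus nonzero and have pairwise distinct degrees. They are
linearly independent over $\bbQ$, so at most $\rk w_j$ entries of $w_j$
are selected. Counting the equations with time in $K_m$, we obtain
\begin{equation}\label{eq:count}
   n|K_m|\leq\sum_{j=-m}^{m+N-1}\rk w_j.
\end{equation}

\medskip
\noindent\textbf{Step 4: Double counting.}
Each index $j$ in \eqref{eq:count} lies in exactly $N$ of the windows
$[k,k+N-1]$, and all of these have $|k|\leq m+N$. The total rank in a
window is zero if $k\notin K$, and at most $nN-1$ if $k\in K$. Hence
\[
   nN|K_m|\leq\sum_{|k|\leq m+N}\ \sum_{r=0}^{N-1}\rk w_{k+r}
   \leq(nN-1)|K_{m+N}|.
\]
Iterating $s$ times gives
\[
   |K_m|\leq\Bigl(1-\frac1{nN}\Bigr)^{s}(2m+2sN+1),
\]
and the right-hand side tends to zero as $s\to\infty$. So every $K_m$ is
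empty, which contradicts $w\neq0$.
\end{proof}

\section{Proof of the sharp embedding theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_0\in C(X,[0,1]^n)$ and $\varepsilon,\delta>0$. By
Lemma~\ref{lem:baire}, it suffices to find $f\in\cG_\delta$ with
$\|f-f_0\|_\infty<\varepsilon$.

\medskip
\noindent\textbf{Step 1: The perturbation.}
Take $\cU\in\Cov(X)$ with $\diam U<\delta$ and $\diam f_0(U)<\varepsilon$
for all $U\in\cU$. Lemma~\ref{lem:coding} with $\rho=n/2$ provides
$V_1,\ldots,V_q$, $\phi$, $\kappa$ and $N$. Since
$\diam f_0(V_i)<\varepsilon$, there is a rational point $b_i\in(0,1)^n$
with $\|b_i-f_0(x)\|_\infty<\varepsilon$ for all $x\in V_i$. The map
\[
   g:=\sum_{i=1}^q\phi_ib_i
\]
takes values in a compact subset of $(0,1)^n$ and satisfies
$\|g-f_0\|_\infty<\varepsilon$.

Put $L=(nq(N+1))^2+1$. For $t>0$, define $f=(f_1,\ldots,f_n)$ by
\begin{equation}\label{eq:perturbation}
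   f_c(x):=g_c(x)+\sum_{r=0}^{N-1}\sum_{i=1}^{q}
      t^{\,L-(nqr+ni+qc)^2}\,\phi_i(T^rx).
\end{equation}
Since $0<nqr+ni+qc\leq nq(N+1)$, every exponent is positive. So $f$ tends
to $g$ uniformly as $t\to0$. Fix a transcendental $t$ so small that
$f\in C(X,[0,1]^n)$ and $\|f-f_0\|_\infty<\varepsilon$.

We have $f(x)=\sum_{r=0}^{N-1}M_r\phi(T^rx)$, where $(M_r)_{c,i}$ is the
power of $t$ in \eqref{eq:perturbation}, plus the rational number
$b_{i,c}$ when $r=0$. Adding a rational number does not change a positive
degree, so \eqref{eq:degrees} holds.

\medskip
\noindent\textbf{Step 2: Separation.}
Suppose that $I_f(x)=I_f(y)$, and put $w_j=\phi(T^jx)-\phi(T^jy)$. For
every $k\in\bbZ$,
\[
   \sum_{r=0}^{N-1}M_rw_{k+r}=f(T^kx)-f(T^ky)=0.
\]
By \eqref{eq:subadditive}, \eqref{eq:face} and \eqref{eq:orbit-sum},
\[
   \sum_{r=0}^{N-1}\rk w_{k+r}
   \leq\sum_{r=0}^{N-1}\bigl(\kappa(T^{k+r}x)+\kappa(T^{k+r}y)\bigr)<nN.
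\]
Proposition~\ref{prop:kernel} gives $w=0$, and in particular
$\phi(x)=\phi(y)$. Choose $i$ with $\phi_i(x)>0$. Then $x,y\in V_i$, so
$d_X(x,y)<\delta$. Thus $f\in\cG_\delta$.
\end{proof}

\section{Applications and sharpness}\label{sec:applications}

\subsection{Applications}

The following consequences are due to Shi
\cite[Corollary~1.2 and Section~7]{Shi}. Every subsystem of
$([0,1]^n)^{\bbZ}$ has dynamical dimension at most $n$
\cite[Proposition~3.1 and Theorem~8.1]{Meyerovitch}. So by
Theorem~\ref{thm:main}, a system embeds into some cubical shift exactly
when its dynamical dimension is finite. Systems with the small boundary
property have dynamical dimension zero \cite[Theorem~5.1]{Meyerovitch},
and therefore embed into $[0,1]^{\bbZ}$. For systems with the marker
property one has $\dim(X,T)=\mdim(X,T)$ \cite[Theorem~9.2]{Meyerovitch},
so $\mdim(X,T)<n/2$ suffices for a generic embedding.

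\subsection{Sharpness}

Theorem~\ref{thm:main} fails when $\dim(X,T)=n/2$, as the minimal systems
of \cite{LT} show; see \cite[Proposition~8.2]{Shi}. The strict inequality
in Proposition~\ref{prop:kernel} is also necessary. If $q=n+1$, the matrix
$M_0+\cdots+M_{N-1}$ has a nonzero kernel vector $v$. We may scale $v$ so
that one coordinate equals $1$, and then $\rk v\leq n$. The constant
sequence $w_j=v$ is a nonzero solution of the equations in
\eqref{eq:hypotheses}, and its total rank in every window is at most $nN$.

\end{document}
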